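\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}
\newcommand{\sO}{\mathscr O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\title{The conifold gap for the quintic threefold from a smooth fivefold}
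\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the all-genus conifold gap for the Gromov--Witten theory of the quintic threefold, a theorem of Chang, Guo, You and Zhang.

Our master space is a smooth fivefold, so ordinary virtual localization replaces Mixed Spin P-field theory. The gap follows from the regularity of a single one-point correlator, which the dilaton and divisor equations evaluate as $(2g-2+\tau_c\partial_{\tau_c})F_g^c$ up to a unit. No gap theorem for an auxiliary theory is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The conifold gap \cite{GV,HKQ} describes the whole polar part of the genus-$g$ potential of a Calabi--Yau threefold at a conifold point of the mirror family. In the flat coordinate it should be one monomial with a universal coefficient. Guo, Janda and Ruan \cite{GJR} proposed to reach the quintic case through the formal quintic. Brini \cite{Bri} settled local $\PP^2$, and Fang, Chen, Chen and Zong \cite{FCCZ} treated topological recursion on toric mirror curves.

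The quintic case was proved by Chang, Guo, You and Zhang \cite{CGYZ}. They use Mixed Spin P-field (MSP) theory to compare the quintic with a translated point theory, and identify the translation with a Laplace transform of the vanishing period. A second localization then derives a gap theorem for such point theories from the resolved conifold. More recently, Chen, Chen, Fang and Zong \cite{CCFZ} proved the gap for the formal quintic by the $x$--$y$ swap. They pass to the quintic through a companion note based on NMSP theory, which they report has not been verified by a human.

Both routes need a moduli theory beyond stable maps and a gap theorem for an auxiliary theory. The proof given here needs neither. It rests on two observations.

First, let $Q=\{f=0\}\subset\PP^4$ be a smooth quintic. The projective cone over $Q$, which underlies \cite{CGYZ}, is singular. But it is the fibre over $y=0$ of the \emph{smooth} fivefold
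\begin{equation}\label{eq:Y}
Y=\{f(x)+y\,u^5=0\}\subset\PP^5_{[x:u]}\times\bA^1_y .
\end{equation}
This fivefold has a $\CC^*$-action whose fixed locus is $Q$ and a point. Its ordinary equivariant Gromov--Witten (GW) correlators are polynomials in the Novikov variable. So $Y$ can serve as the master space.

Second, the subleading poles of a Laurent series $F(\tau_c)$ vanish, leaving only $\tau_c^{2-2g}$, exactly when $(2g-2+\tau_c\partial_{\tau_c})F$ has no pole. For the GW potential this expression is the one-point correlator of $\psi+\tau_cH$. That insertion is the leading part of a flat section which is regular at the conifold point, because the Yukawa coupling has only a simple pole there. We show that it comes from a regular insertion on $Y$ with no component at the fixed point. The gap follows, and the point theory is needed only to leading order.

We borrow several ideas. Combining a polynomial master theory with an $R$-matrix action is the strategy of Chang, Guo and Li \cite{CGL}. Removing a regular factor of the $R$-matrix, so that all graphs with an edge vanish, is taken from \cite[Section~3]{CGYZ}. Localization on the smooth total space of an equivariant degeneration was used for other purposes by Fan and Lee \cite{FL} and by Gu\'er\'e \cite{Gu}.

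\subsection{The conifold expansion}

We use the formulation of \cite{CGYZ}. Let $H$ be the hyperplane class of $Q$, and put
\[
I^Q(z)=\sum_{d\ge0}q^d\frac{\prod_{m=1}^{5d}(5H+mz)}{\prod_{m=1}^d(H+mz)^5}
=I_0+\tilde I_1\frac Hz+\cdots,\qquad \tau=\log q+\frac{\tilde I_1}{I_0}.
\]
For $g\ge2$ let $F_g=\sum_{d\ge0}N_{g,d}\,e^{d\tau}\in\QQ[[q]]$ be the GW potential of $Q$. Set $\Delta=1-5^5q$ and $D=q\partial_q=(\Delta-1)\partial_\Delta$. Let $\sR\subset\QQ((q))$ be the $\QQ(q)$-algebra generated by $I_0^{\pm1}$, $(D\tau)^{\pm1}$ and their derivatives.

\begin{definition}
Let $\omega_0,\omega_1\in\CC[[\Delta]]$ solve the Picard--Fuchs equation, where $\omega_0(0)\ne0$ and $\omega_1=\Delta+O(\Delta^2)$ is the vanishing period. Put $\tau_c=\omega_1/\omega_0$. The pair is \emph{admissible} if $I_0\mapsto\omega_0$, $D\tau\mapsto D\tau_c$ defines a homomorphism of differential $\QQ(q)$-algebras $\iota:\sR\to\CC((\Delta))$. We write
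\[
\sO=\iota^{-1}(\CC[[\Delta]])
\]
for the ring of \emph{conifold regular} elements. It contains $\QQ[q]$, $I_0^{\pm1}$ and $(D\tau)^{\pm1}$.
\end{definition}

An admissible pair is fixed throughout. We apply $\iota$ to vectors and to series in $z$ coefficient by coefficient.

\subsection{Theories and the $R$-matrix action}

Our state space is $\sH=H^*(Q,\QQ)\oplus\QQ\one_\pt$, with unit $\one=\one_Q+\one_\pt$ and pairing
\begin{equation}\label{eq:eta}
\eta(a,b)=-\frac15\int_Q\frac{ab}{1+H}-a|_\pt\,b|_\pt .
\end{equation}
Its even part $\sH^\ev$ has the ordered basis $\one_Q,H,\one_\pt,H^2,H^3$. All operators preserve parity, and determinants are taken on $\sH^\ev$. For series in $z$ put $(a,b)=\eta(a(z),b(-z))$. An operator is \emph{symplectic} if it preserves this form. The \emph{degree} of $z^k\gamma$, for $\gamma\in H^j(Q)$, is $k+j/2$.

A \emph{theory} $\Lambda$ is a collection of graded symmetric $n$-linear forms $\Lambda_{g,n}$ on $\sH[[z]]$, for $2g-2+n>0$, with values in $\QQ((q))$, which vanish when the total power of $z$ exceeds $3g-3+n$. A theory $\Lambda^Q$ on $H^*(Q)$ satisfies the \emph{dimension constraint} if $\Lambda^Q_{g,n}$ vanishes on homogeneous insertions of total degree greater than $n$.

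Let $U$ be a symplectic power series in $z$ over $\QQ((q))$. The theory $\Lambda\cdot U$ is the sum over stable graphs, weighted by $1/|\mathrm{Aut}|$, with $\Lambda$ at each vertex, $Ua$ at a leg with insertion $a$, and
\[
V_U(z,w)=\frac{\eta^{-1}-(U(z)\otimes U(w))\eta^{-1}}{z+w}
\]
at each edge. This is Givental's action of $R=U^{-1}$, without translation. The identity $V_{UP}=V_U+(U\otimes U)V_P$ gives $(\Lambda\cdot U)\cdot P=\Lambda\cdot(UP)$; see \cite[Section~2]{PPZ}.

\subsection{An abstract theorem and the main result}

\begin{theorem}\label{thm:abstract}
Let $\Lambda=\Lambda^Q\oplus\Lambda^\pt$, where $\Lambda^Q$ satisfies the dimension constraint. Let $U$ be symplectic with $\det U=1$. Assume the following.
\begin{itemize}
\item[(i)] The correlators of $\Omega=\Lambda\cdot U$ with insertions in $\sH^\ev[[z]]$ lie in $\sO$.
\item[(ii)] There are $e_0,e_1,k_2,k_3\in\sH^\ev\otimes\sO[[z]]$ such that $Uk_3=H^3$, $Uk_2-H^2$ is a multiple of $H^3$, and the $2\times2$ matrix of pairings $(e_i,k_j)$ is invertible over $\sO[[z]]$.
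\item[(iii)] There are $b_0,b_1\in\sH^\ev\otimes\sR[[z]]$ such that $Ub_0$ and $Ub_1$ have no point component and equal $z\one_Q$ and $H$, respectively, up to terms of degree at least $2$. Moreover, $\iota(b_0)+\tau_c\,\iota(b_1)$ has coefficients in $\CC[[\Delta]]$.
\end{itemize}
Then for every $g\ge2$:
\begin{itemize}
\item[(a)] $\Lambda^Q_{g,0}+\Lambda^\pt_{g,0}\in\sO$;
\item[(b)] $\Lambda^Q_{g,1}(z\one_Q)$ and $\Lambda^Q_{g,1}(H)$ lie in $\sR$, and
$\iota\Lambda^Q_{g,1}(z\one_Q)+\tau_c\,\iota\Lambda^Q_{g,1}(H)\in\CC[[\Delta]]$.
\end{itemize}
\end{theorem}

Part (a) is in substance due to \cite{CGYZ}, where it is combined with a gap theorem for $\Lambda^\pt$. Part (b) takes the place of that gap theorem.

\begin{theorem}\label{thm:quintic}
For every $g\ge2$ the quintic potential $F_g$ lies in $\sR$. For every admissible pair, $F_g^c=\iota(F_g)$ satisfies
\[
F_g^c-\frac{(-1)^{g-1}B_{2g}}{5^{g-1}\,2g(2g-2)\,\tau_c^{2g-2}}\in\CC[[\tau_c]],
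\]
where $B_{2g}$ is the Bernoulli number.
\end{theorem}

The external inputs are virtual localization, the ancestor--descendant correspondence and the genus-zero mirror theorem. The Witten--Kontsevich theorem is used only to evaluate the constant.

Section~\ref{sec:master} verifies conditions (i)--(iii) for $Y$, and Section~\ref{sec:abstract} proves Theorem~\ref{thm:abstract}. Section~\ref{sec:vertex} finds the leading pole of the point theory and finishes the proof of Theorem~\ref{thm:quintic}. Section~\ref{sec:other} lists the changes for the hypersurfaces of degrees $6$, $8$ and $10$. The appendix evaluates the constant. We do not treat the further applications in \cite{CGYZ} to local $\PP^2$ and FJRW theory.

\section{The smooth master space}\label{sec:master}

\begin{theorem}\label{thm:master}
The equivariant ancestor theory of $Y$ has the form $\Omega=(\Lambda^Q\oplus\Lambda^\pt)\cdot U$, with the following properties.
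\begin{itemize}
\item All hypotheses of Theorem~\ref{thm:abstract} hold.
\item For $g\ge2$ and scalars $\alpha,\beta$,
\begin{equation}\label{eq:LQ}
\begin{aligned}
\Lambda^Q_{g,0}&=(-5)^{g-1}I_0^{2-2g}F_g,\\
\Lambda^Q_{g,1}(\alpha z\one_Q+\beta H)&=(-5)^{g-1}I_0^{1-2g}\bigl(\alpha(2g-2)+\beta\partial_\tau\bigr)F_g.
\end{aligned}
\end{equation}
\item The series $r=\sum_k r_kz^k:=(U\one)|_\pt$ lies in $\sR[[z]]$. With $\mathbb E$ the Hodge bundle,
\begin{equation}\label{eq:Lpt}
\Lambda^\pt_{g,0}=(-1)^{g-1}r_0^{2-2g}\sum_{m\ge0}\frac1{m!}\int_{\Mbar_{g,m}}c(\mathbb E)^5
\prod_{i=1}^m\Bigl(-\sum_{k\ge1}\frac{r_k}{r_0}\psi_i^{k+1}\Bigr).
\end{equation}
\end{itemize}
\end{theorem}

The proof occupies this section.

\subsection{The fivefold}

The variety \eqref{eq:Y} is smooth. Indeed, the chart $u\ne0$ is $\bA^5$, and along $u=0$ we have $df\ne0$. Let $s\in\CC^*$ act by $([x:u],y)\mapsto([x:su],s^{-5}y)$, with equivariant parameter $t$. The fixed locus consists of $Q=\{u=y=0\}$ and the cone vertex $\pt=\{x=y=0\}$. The normal bundle $N$ has Chern roots $H+t$ and $-5t$ along $Q$, and five roots $-t$ at $\pt$. Let $p$ be the equivariant hyperplane class with $p|_Q=H$ and $p|_\pt=-t$.

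We define the GW invariants of $Y$ by virtual localization \cite{GP}, sum them with weight $q^d$, and set $t=1$. The state space becomes $\sH$, with the pairing \eqref{eq:eta}. The classes $\one,p,\dots,p^4$ form a basis of $\sH^\ev$, and
\begin{equation}\label{eq:antidiag}
\eta(p^i,p^j)=0\quad(i+j<4),\qquad \eta(p^i,p^j)=-1\quad(i+j=4).
\end{equation}
Let $\Omega$ be the theory of ancestor correlators, in which $z$ stands for the cotangent class pulled back from $\Mbar_{g,n}$.

\begin{lemma}\label{lem:poly}
The coefficient of $q^d$ in $\Omega_{g,n}(p^{m_1}z^{l_1},\dots,p^{m_n}z^{l_n})$ is zero if
\[
d>2g-1-n+\textstyle\sum_i(m_i+l_i).
\]
In particular, condition {\rm(i)} holds.
\end{lemma}

\begin{proof}
A connected complete curve lies in one fibre of $y$. Hence $y$ induces a proper equivariant map $\Mbar_{g,n}(Y,d)\to\bA^1$. By localization, the virtual class capped with the insertions pushes forward to the invariant times $[0]=-5t[\bA^1]$. Since $c_1(Y)$ is the hyperplane class, this cycle has dimension $2(1-g)+d+n-\sum_i(m_i+l_i)$. The equivariant Chow groups of $\bA^1$ vanish above dimension one.
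\end{proof}

\subsection{Localization}

The \emph{local theory} is the GW theory of $Q\sqcup\pt$ twisted by the inverse equivariant Euler class of $R\pi_*\ev^*N$. The twisting class is
\begin{equation}\label{eq:twist}
(-5)^{g-1}(1+\text{classes of positive degree})\ \text{ on }Q,\qquad
(-1)^{g-1}c(\mathbb E)^5\ \text{ on }\pt .
\end{equation}

We recall the ancestor--descendant correspondence \cite{KM}, in the form of \cite[Section~5]{Gi2} and \cite[Appendix~2]{CG}. It applies both to $Y$ and to the local theory. Brackets denote descendant correlators. For a base point $\sigma\in q\sH^\ev[[q]]$, define $S_\sigma$ by
\[
\eta(S_\sigma(z)a,b)=\eta(a,b)+\sum_m\frac1{m!}\Bigl\langle\frac a{z-\psi},b,\sigma^m\Bigr\rangle_{0,2+m}.
\]
It is symplectic and satisfies the quantum differential equation
\begin{equation}\label{eq:QDE}
\nabla\circ S_\sigma=S_\sigma\circ(p-zD),\qquad \nabla=A-zD,
\end{equation}
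where $A$ is quantum multiplication by $p+D\sigma$ at $\sigma$.

Given $\epsilon\in q\sH^\ev[[z,q]]$, put $\LL\,\cdots\RR=\sum_m\frac1{m!}\langle\,\cdots,\epsilon(\psi)^m\rangle$. Recursion in $q$ gives a unique $\sigma$ for which
\[
T=z\one+[S_\sigma(\epsilon-z\one)]_+
\]
vanishes at $z=0$. Write $S=S_\sigma$. Let $\Lambda_{g,n}$ be the ancestor correlator at $\sigma$, summed over $m$ further insertions of $T$ with weight $1/m!$. For dual bases $\phi_\alpha,\phi^\alpha$, the symbol $\bullet_z$ means that we insert $\phi_\alpha/(-z-\psi)$, multiply by $\phi^\alpha$ and sum over $\alpha$. The correspondence gives
\begin{align}
\LL a_1,\dots,a_n\RR_{g,n}&=\Lambda_{g,n}([Sa_1]_+,\dots,[Sa_n]_+)\qquad(2g-2+n>0),\label{eq:KM}\\
a+\LL a,\bullet_z\RR_{0,2}&=S^{-1}[Sa]_+,\qquad \LL\bullet_z,\bullet_w\RR_{0,2}=V_{S^{-1}}(z,w).\label{eq:two}
\end{align}

For $Y$ we use only $\epsilon=0$ and polynomial insertions. Then $\sigma=T=0$ and the ancestor theory is $\Omega$. We write $S^Y$ for the operator and $\nabla^Y$ for the connection. Each coefficient of $q^d$ in $S^Y$ is rational in $z$, and $[S^Ya]_+$ is the polynomial part. After taking polynomial parts, we expand all rational functions at $z=w=0$. From now on $\LL\ \RR$, $\sigma$, $S$, $T$ and $\Lambda=\Lambda^Q\oplus\Lambda^\pt$ refer to the local theory.

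The next lemma is Givental's resummation \cite{Gi2}, which was carried out for toric bundles in \cite{CGT}.

\begin{lemma}\label{lem:loc}
For a suitable $\epsilon$, the symplectic operator $U=S(S^Y)^{-1}$ is a power series in $z$ and $q$, and
\[
\Omega=\Lambda\cdot U,\qquad T=z(\one-U\one),\qquad \det U=1.
\]
\end{lemma}

\begin{proof}
The image of a fixed stable map lies in the cone $y=0$. Its domain is a union of curves of two kinds. The \emph{vertex curves} are the one-dimensional connected components of the preimage of $Q\sqcup\pt$. The \emph{line covers} are copies of $\PP^1$ covering a line from $\pt$ to $Q$, with special points only at their two ends.

The tangent weight of a line cover is positive over $Q$ and negative over $\pt$. So $\psi$ is invertible at its ends, and no node on it can be smoothed within the fixed locus. By the normalization sequence, as in \cite[Section~4]{GP}, localization contributions factor at these nodes. A vertex curve contributes its twisted virtual class, and a node contributes $\eta^{-1}/(-\psi-\psi')$. Thus a subcurve attached to a vertex curve by a line cover acts there as an insertion, obtained by placing $\bullet_z$ at its attaching point and setting $z=\psi$.

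Let $\epsilon(z)$, $L_a(z)-a(z)$ and $E(z,w)$ be the parts of
\[
\langle\bullet_z\rangle^Y_{0,1},\qquad\langle a,\bullet_z\rangle^Y_{0,2},\qquad\langle\bullet_z,\bullet_w\rangle^Y_{0,2}
\]
that come from fixed loci where every marking $\bullet$ lies on a line cover. They are power series in $z,w$ and are divisible by $q$. On the remaining fixed loci, split off the vertex curves that carry a marking $\bullet$. Using the string equation for $Y$, and \eqref{eq:two} for both theories, we get
\begin{align*}
-z(S^Y)^{-1}\one&=\epsilon-z\one+(\text{negative powers of }z),\\
(S^Y)^{-1}[S^Ya]_+&=S^{-1}[SL_a]_+,\\
V_{(S^Y)^{-1}}&=V_{S^{-1}}+(S^{-1}\otimes S^{-1})[(S\otimes S)E]_+ .
\end{align*}
In the last line, $V_{S^{-1}}$ accounts for both markings lying on one vertex curve, and $[\ ]_+$ is taken in both variables. The last two lines say that
\begin{equation}\label{eq:legedge}
[SL_a]_+=U[S^Ya]_+,\qquad [(S\otimes S)E]_+=V_U .
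\end{equation}
Taking $a$ constant shows that $U$ has no negative powers of $z$. Since $S=\id+O(1/z)$, the first line then gives $T=z(\one-U\one)$.

Now let $2g-2+n>0$. Call a vertex curve \emph{essential} if stabilization of the marked domain does not contract it to a point. Line covers are always contracted. So each connected piece of the complement of the essential curves is a rational tree of one of three types: unmarked and attached once, marked once and attached once, or unmarked and attached twice. These contribute $\epsilon$, $L_a-a$ and $E$. The essential curves are the vertices of a stable graph, whose edges are the pieces of the third type. Conversely, every gluing of such pieces along a stable graph occurs.

Hence $\langle a_1,\dots,a_n\rangle^Y_{g,n}$ is the sum over stable graphs with vertices $\LL\ \RR$, legs $L_{a_i}$ and edges $E$. Apply \eqref{eq:KM} to $Y$ and to each vertex. By \eqref{eq:legedge}, $\Omega$ and $\Lambda\cdot U$ agree on the insertions $[S^Ya_i]_+$. The map $a\mapsto[S^Ya]_+$ is invertible, so the two theories are equal.

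Finally, \eqref{eq:QDE} gives $\nabla^\loc U=U\nabla^Y$, that is, $zDU=A^\loc U-UA^Y$. Thus $zD\log\det U=\operatorname{tr}A^\loc-\operatorname{tr}A^Y$. The left side is divisible by $z$ and the right side is independent of $z$, so both vanish. As $U=\id$ at $q=0$, we get $\det U=1$.
\end{proof}

\subsection{The quintic component of $U$}

The fivefold $Y$ is cut out by an equivariant section of the convex bundle $\mathcal O(5)$. By \cite{KKP}, its genus-zero invariants with even insertions are $(-5t)^{-1}$ times the $\mathcal O(5)$-twisted invariants of $\PP^5$. Givental's equivariant mirror theorem in index one \cite[Section~10]{Gi1} therefore reads
\begin{equation}\label{eq:mirror}
(S^Y)^{-1}\one=e^{120q/z}I^Y(-z),\qquad
I^Y(z)=\sum_{d\ge0}q^d\frac{\prod_{m=1}^{5d}(5p+mz)}{\prod_{m=1}^d(p+mz)^5(p+1+mz)}.
\end{equation}
We now add $120q\one$ to the base points of both theories. This multiplies $S^Y$ and $S$ by $e^{120q/z}$, and changes neither $U$ nor any ancestor correlator. After this shift, $(S^Y)^{-1}\one=I^Y(-z)$.

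\begin{lemma}\label{lem:leading}
We have $\sigma|_Q\equiv(\tau-\log q)H$ modulo $H^2$. Let $S^Q$ be the untwisted operator of $Q$ at $(\tau-\log q)H$. Then $S^QI^Q(-z)=I_0\one_Q$, and on $H^\ev(Q)$ the operator $S-S^Q$ strictly raises degree. The theory $\Lambda^Q$ satisfies the dimension constraint and \eqref{eq:LQ}.
\end{lemma}

\begin{proof}
Write $\sigma|_Q=\sum_i\sigma_iH^i$. The space $\Mbar_{g,n}(Q,d)$ has virtual dimension $n$. With \eqref{eq:twist} and the string equation, this shows that $e^{-\sigma_0/z}S$ does not lower degree on $H^\ev(Q)$. Its degree-preserving part is the untwisted operator $S^Q_{\sigma_1H}$.

The vector $(U\one)|_Q=S\,I^Y(-z)|_Q$ has no negative powers of $z$. Modulo $H$ it is $e^{\sigma_0/z}$ times a unit of $\QQ[[q,z]]$, so $\sigma_0=0$. Its degree-zero part is then $S^Q_{\sigma_1H}I^Q(-z)$. Having no negative powers of $z$, this part equals $I_0\one_Q$. Its coefficient of $H/z$ gives $\sigma_1=\tilde I_1/I_0$.

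Thus $\sigma|_Q=(\tau-\log q)H$ and $T|_Q=(1-I_0)z\one_Q$, up to terms of degree at least $2$. Every extra insertion in $\Lambda^Q_{g,n}$ therefore has degree at least one, which gives the dimension constraint. When the given insertions have total degree $n$, only these two terms and the constant in \eqref{eq:twist} contribute. The divisor equation turns $q^d$ into $e^{d\tau}$, and the dilaton equation sums the insertions of $T$ to $I_0^{2-2g-n}$. The same two equations evaluate the insertions $H$ and $z\one_Q$.
\end{proof}

Put $e_j=(\nabla^Y)^j\one$. By Lemma~\ref{lem:poly}, the quantum correction to $p*p^j$ is orthogonal to $p^i$ for $i+j\le3$. By \eqref{eq:antidiag}, it is a combination of $\one,\dots,p^j$ over $\QQ[q]$. Hence $e_0,\dots,e_4$ is unitriangular in $\one,\dots,p^4$, and is a basis of $\sH^\ev\otimes\QQ[q,z]$.

The connection belonging to $S^Q$ is $\nabla^Q=D\tau\,(H*)-zD$. By the mirror theorem for $Q$ \cite{Gi1},
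\begin{equation}\label{eq:yukawa}
H*\one_Q=H,\quad H*H=C\,H^2,\quad H*H^2=H^3,\quad H*H^3=0,\qquad
C=\frac1{\Delta I_0^2(D\tau)^3}.
\end{equation}
So $\nabla^Q$ is defined over $\sR$ and is homogeneous of degree one.

To pass from $I^Q$ to $I^Y$ we use a differential operator with constant coefficients, as in \cite{CCIT0,CGYZ}. Let
\[
G(n)=\prod_{m=1}^n\frac1{1-mz}=\exp\sum_{k\ge1}\frac{z^k}k(1^k+\dots+n^k)\ \in\ 1+nz\,\QQ[n][[z]],
\]
where the power sums are read as polynomials in $n$. The identity $G(n)=(1-(n+1)z)\,G(n+1)$ gives $G(d-H/z)=G(-H/z)\prod_{m=1}^d(1+H-mz)^{-1}$. Therefore
\begin{equation}\label{eq:G}
I^Y(-z)|_Q=G(-H/z)^{-1}\,G(D-H/z)\,I^Q(-z).
\end{equation}

Put $(a,b)_0=-\frac15\int_Qa(z)b(-z)$. Define a linear map $\Psi$ from $\sH^\ev$ to $H^\ev(Q)$, and its adjoint $\Phi$, by
\begin{equation}\label{eq:Phi}
\Psi e_j=(\nabla^Q)^j\,G(-\nabla^Q/z)\,(I_0\one_Q)\quad(0\le j\le4),\qquad (a,\Phi v)=(\Psi a,v)_0 .
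\end{equation}
The term $z^k$ of $G$ contributes to $\Psi e_j$ in degree $j+k$. So the series converges, and $\Psi$ and $\Phi$ have entries in $\sR((z))$.

Call an operator $\Theta$ on $H^\ev(Q)$, with entries in $\QQ((q))((z))$, \emph{strictly unipotent} if every term of $\Theta-\id$ raises both the power of $H$ and the degree. These operators form a group, which is closed under adjoints for $(\ ,\ )_0$.

\begin{lemma}\label{lem:Phi}
The map $U\Phi$ has no point component and is strictly unipotent.
\end{lemma}

\begin{proof}
Put $\Theta=S\,G(-H/z)^{-1}(S^Q)^{-1}$ on $H^\ev(Q)$. By \eqref{eq:QDE}, \eqref{eq:G} and Lemma~\ref{lem:leading},
\[
(Ue_j)|_Q=S\,(H-zD)^jI^Y(-z)|_Q=\Theta\Psi e_j .
\]
The operators $S$ and $S^Q$ are $\id+O(1/z)$ and do not lower degree. So they are unitriangular in the powers of $H$, as is $G(-H/z)$. The three factors of $\Theta$ have degree-preserving parts $S^Q$, $\id$ and $(S^Q)^{-1}$. Hence $\Theta$ is strictly unipotent.

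Let $\Theta'$ be the adjoint of $\Theta^{-1}$. For every $a\in\sH^\ev$,
\[
(Ua,U\Phi v)=(\Psi a,v)_0=((Ua)|_Q,\Theta'v)_0=(Ua,(1+H)\Theta'v).
\]
Thus $U\Phi=(1+H)\Theta'$.
\end{proof}

\subsection{Regular vectors}

The next lemma is the source of the gap.

\begin{lemma}\label{lem:regular}
The images of $H^3$, $H^2$ and $z\one_Q+\tau_cH$ under $\iota(\Phi)$ have coefficients in $\CC[[\Delta]]$.
\end{lemma}

\begin{proof}
After applying $\iota$, we have $\nabla^Q=D\tau_c\,((H*)-z\partial_{\tau_c})$. Since $\iota(C)$ has a simple pole, there is $h\in\CC[[\tau_c]]$ with $h''=\tau_c\,\iota(C)$. By \eqref{eq:yukawa}, $\nabla^Q$ annihilates the three vectors
\[
H^3,\qquad zH^2+\tau_cH^3,\qquad z^2(z\one_Q+\tau_cH)+zh'H^2+hH^3 .
\]
Let $v$ be one of them. As $H*$ is self-adjoint, $(\nabla^Qa,v)_0=-zD(a,v)_0$ for every $a$. So \eqref{eq:Phi} gives
\[
(e_j,\iota(\Phi)v)=(-zD)^j\,G(D)\,(\omega_0\one_Q,v)_0 .
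\]
The last pairing is $-\omega_0$, $-\omega_0\tau_c$ or $-\omega_0h$. These lie in $\CC[[\Delta]]$, which $D$ preserves. The $e_j$ form a basis over $\QQ[q,z]$, so $\iota(\Phi)v$ has coefficients in $\CC[[\Delta]]$. The vectors in the statement are combinations of these three over $\CC[[\Delta]][z^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
By Lemmas~\ref{lem:poly}--\ref{lem:leading}, it remains to check (ii), (iii) and the last item.

\emph{Condition} (ii). Put $k_2=\Phi H^2$ and $k_3=\Phi H^3$. By Lemma~\ref{lem:Phi}, $Uk_3=H^3$, and $Uk_2-H^2$ is a power series in $z$ times $H^3$. So $k_2,k_3$ are power series in $z$. Their coefficients lie in $\sO$ by Lemma~\ref{lem:regular}. The lowest-degree parts of $\Psi e_0$ and $\Psi e_1$ are $I_0\one_Q$ and $I_0D\tau\,H-zDI_0\,\one_Q$. Hence at $z=0$,
\[
(e_0,k_3)=-I_0,\qquad(e_1,k_3)=0,\qquad(e_1,k_2)=-I_0D\tau .
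\]
The matrix of pairings is therefore invertible over $\sO[[z]]$.

\emph{Condition} (iii). The projection $\Pi(a)=a-(a,e_0)(k_3,e_0)^{-1}k_3$ is defined over $\sO[[z]]$ and kills $k_3$. Put
\[
b_0=\Pi\Phi(z\one_Q),\qquad b_1=\Pi\Phi(H).
\]
Let $v$ be $z\one_Q$ or $H$. By Lemma~\ref{lem:Phi}, $U\Phi v-v$ has only terms of degree at least $2$. So its polar part in $z$ is a multiple of $H^3/z$. Thus $\Phi v$ is a power series plus a multiple of $k_3/z$, and $\Pi\Phi v$ is a power series.

It follows that $U\Pi\Phi v$ is a power series that differs from $U\Phi v$ by a multiple of $H^3$. It therefore has no point component and equals $v$ up to terms of degree at least $2$. Finally,
\[
\iota(b_0)+\tau_c\,\iota(b_1)=\iota(\Pi)\,\iota(\Phi)(z\one_Q+\tau_cH)
\]
has coefficients in $\CC[[\Delta]]$ by Lemma~\ref{lem:regular}.

\emph{The point component.} By Lemma~\ref{lem:Phi}, the matrix with columns $U\Phi\one_Q$, $U\Phi H$, $U\one$, $U\Phi H^2$, $U\Phi H^3$ has determinant $r$. Since $\det U=1$,
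\[
r=\det[\Phi\one_Q,\ \Phi H,\ \one,\ \Phi H^2,\ \Phi H^3],
\]
which has coefficients in $\sR$. Formula \eqref{eq:Lpt} follows from $T|_\pt=z(1-r)$, from \eqref{eq:twist} and from the dilaton equation.
\end{proof}

\section{A triangular form of $U$ and the proof of Theorem~\ref{thm:abstract}}\label{sec:abstract}

We work under the hypotheses of Theorem~\ref{thm:abstract}. The following is a variant of the factorization in \cite[Proposition~3.1]{CGYZ}.

\begin{lemma}\label{lem:triangular}
There is a symplectic $P$ with entries in $\sO[[z]]$, equal to the identity on odd classes, such that $W=UP$ sends each of $\one_Q,H,\one_\pt,H^2,H^3$ to itself plus a combination of the later ones.
\end{lemma}

\begin{proof}
Let $M=\sH^\ev\otimes\sO[[z]]$. We have $(k_i,k_j)=(Uk_i,Uk_j)=0$. By (ii), there are $f_2,f_3$ in the span of $e_0,e_1$ with $(f_i,k_j)=\delta_{ij}$. Replacing $f_i$ by $f_i-\frac12\sum_j(f_i,f_j)k_j$, we also get $(f_i,f_j)=0$. The span of $f_2,f_3,k_2,k_3$ is then an orthogonal direct summand of $M$. Its complement is isomorphic to $\bigwedge^5M$, so it is free on one generator $k_\pt$.

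The same construction in $H^\ev(Q,\QQ)$, starting from $H^2,H^3$, gives constant vectors $f_2^\circ,f_3^\circ$. Let $P$ send
\[
f_2^\circ,\ f_3^\circ,\ H^2,\ H^3,\ \one_\pt\quad\text{to}\quad f_2,\ f_3,\ k_2,\ k_3,\ k_\pt,
\]
with $k_\pt$ scaled so that $\det P=1$. Comparing Gram determinants gives $(k_\pt,k_\pt)=(\one_\pt,\one_\pt)$. So $P$ is symplectic.

Now $W$ fixes $H^3$, and fixes $H^2$ modulo $H^3$. Being symplectic, it also preserves
\[
\langle H^2,H^3\rangle^\perp=\langle\one_\pt,H^2,H^3\rangle,\qquad
\langle H^3\rangle^\perp=\langle H,\one_\pt,H^2,H^3\rangle .
\]
So $W$ is triangular. Its diagonal entries at $\one_Q$ and $H$ equal $1$, by pairing with $H^3$ and $H^2$. The entry at $\one_\pt$ is then $\det W=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Put $\Omega'=\Omega\cdot P=\Lambda\cdot W$. The bivector $V_P$ has coefficients in $\sO$ and involves no odd classes. So by (i), the correlators of $\Omega'$ with even insertions lie in $\sO$.

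We compute $\Omega'$ as $\Lambda\cdot W$. Give $H^i$ height $i$, give $\one_\pt$ height $3/2$, and give $z,w$ height $0$. On the even part, $\eta^{-1}$ has height at least $3$ and $W-\id$ strictly raises height. So the even terms of $V_W$ have height greater than $3$. Up to order and powers of $z,w$, every term of $V_W$ is therefore one of
\[
H^i\otimes H^j\ \ (i+j\ge4),\qquad H^i\otimes\one_\pt\ \ (i\ge2),\qquad \text{odd}\otimes\text{odd}.
\]

Odd classes have degree $3/2$. In each case, then, the total degree of the factors on $Q$ exceeds the number of those factors. Suppose that each leg carries an insertion on $Q$ of degree at least one. Then in every term of a graph with an edge, some $Q$-vertex has total degree greater than its valence. That term vanishes by the dimension constraint. Only graphs without edges remain, and so
\[
\Omega'_{g,0}=\Lambda^Q_{g,0}+\Lambda^\pt_{g,0},\qquad
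\Omega'_{g,1}(P^{-1}b_0)=\Lambda^Q_{g,1}(z\one_Q),\qquad
\Omega'_{g,1}(P^{-1}b_1)=\Lambda^Q_{g,1}(H).
\]
Here the legs are $WP^{-1}b_i=Ub_i$, whose terms of degree at least $2$ contribute zero.

The first identity is (a). The other two show that the correlators in (b) lie in $\sR$, and that the combination in (b) equals
\[
\iota(\Omega'_{g,1})\bigl(\iota(P)^{-1}(\iota(b_0)+\tau_c\,\iota(b_1))\bigr).
\]
This lies in $\CC[[\Delta]]$ by (iii).
\end{proof}

\section{The leading pole at the cone vertex}\label{sec:vertex}

\subsection{The point series}

\begin{lemma}\label{lem:r}
We have $r_0=\Delta^{-2}$, and for $k\ge1$,
\[
\iota(r_k)=(-1)^k(2k+1)!!\,\Delta^{-2k-2}+O(\Delta^{-2k-1}).
\]
\end{lemma}

\begin{proof}
Comparing consecutive terms of \eqref{eq:mirror} shows that $I^Y(-z)$ is annihilated by
\begin{equation}\label{eq:PF}
\theta^4(\theta+1)-5^5q\prod_{j=1}^4(\theta-jz/5)
\end{equation}
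with $\theta=p-zD$. By \eqref{eq:QDE}, the same expression annihilates $r$ with $\theta=a-zD$, where $a=-1+D\sigma|_\pt$. Both $a$ and $r_0$ are units of $\QQ[[q]]$. Setting $z=0$ gives $a^4(a+1-5^5q)r_0=0$, so $a=-\Delta$.

Write $\partial=\partial_\Delta$. Then $\theta=-\Delta+z(1-\Delta)\partial$, $\theta+1=5^5q(1+z\partial)$ and $\theta q=q(\theta-z)$. Dividing \eqref{eq:PF} by $5^5qz$, we obtain $\cL r=0$, where
\[
\cL=(\theta-z)^4\partial+\frac1z\Bigl((\theta-z)^4-\prod_{j=1}^4(\theta-jz/5)\Bigr).
\]
This operator is polynomial in $z$, and $\cL|_{z=0}=\Delta^3(\Delta\partial+2)$. Since $r_0=1$ at $q=0$, we get $r_0=\Delta^{-2}$.

Give $\Delta,\partial,z$ the weights $1,-1,2$. The lowest-weight part of $\cL$ has weight $3$ and equals
\[
(z\partial-\Delta)^3\,(z\partial^2-\Delta\partial-2).
\]
Its last factor annihilates $\rho=\sum_k(-1)^k(2k+1)!!\,z^k\Delta^{-2k-2}$, which has weight $-2$. Write $\iota(r)-\rho=\sum_{k\ge1}\delta_kz^k$. Then $\cL(\sum_k\delta_kz^k)=-\cL\rho$ has weight at least $2$.

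Suppose that $\delta_jz^j$ has weight at least $-1$ for all $j<k$. The coefficient of $z^k$ then gives $(\Delta\partial+2)\delta_k=O(\Delta^{-2k-1})$. The operator $\Delta\partial+2$ multiplies $\Delta^m$ by $m+2$, which is nonzero for $m\le-2k-2$. So $\delta_k=O(\Delta^{-2k-1})$, and the lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quintic}}

The sum \eqref{eq:Lpt} is finite, $r_k\in\sR$ and $r_0=\Delta^{-2}$. Hence $\Lambda^\pt_{g,0}\in\sR$. Theorem~\ref{thm:abstract}(a) and \eqref{eq:LQ} now give $F_g\in\sR$ and
\begin{equation}\label{eq:sum}
(-5)^{g-1}\omega_0^{2-2g}F_g^c+\iota\Lambda^\pt_{g,0}\in\CC[[\Delta]].
\end{equation}
Theorem~\ref{thm:abstract}(b) and \eqref{eq:LQ} give
\[
(2g-2+\tau_c\partial_{\tau_c})F_g^c\in\CC[[\tau_c]].
\]
This operator multiplies $\tau_c^m$ by $2g-2+m$. So $\tau_c^{2-2g}$ is the only negative power that can occur in $F^c_g$.

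It remains to find its coefficient. Put
\begin{equation}\label{eq:cg}
c_g=\sum_{m\ge0}\frac1{m!}\int_{\Mbar_{g,m}}\prod_{i=1}^m\Bigl(-\sum_{k\ge1}(2k+1)!!\,\psi_i^{k+1}\Bigr).
\end{equation}
In a term of \eqref{eq:Lpt} with a Hodge class of degree $l$, the indices $k$ add up to $3g-3-l$. By Lemma~\ref{lem:r}, that term has a pole of order at most $2g-2-2l$. For $l=0$, the signs $(-1)^k$ multiply to $(-1)^{3g-3}$ and cancel the prefactor $(-1)^{g-1}$. Hence
\[
\iota\Lambda^\pt_{g,0}=c_g\Delta^{2-2g}+O(\Delta^{3-2g}).
\]
Since $\omega_0\tau_c=\Delta+O(\Delta^2)$, relation \eqref{eq:sum} shows that the coefficient of $\tau_c^{2-2g}$ in $F_g^c$ is $-(-5)^{1-g}c_g$. Lemma~\ref{lem:cg} gives $c_g=-B_{2g}/(2g(2g-2))$, which completes the proof.\qed

\section{Other Fermat hypersurfaces}\label{sec:other}

Let $X=\{f=0\}\subset\PP(a_1,\dots,a_5)$ be the Fermat hypersurface of degree $k=6$, $8$ or $10$, with weights $(1,1,1,1,2)$, $(1,1,1,1,4)$ or $(1,1,1,2,5)$. It avoids the orbifold points, so
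\[
Y=\{f(x)+yu^k=0\}\subset\PP(a_1,\dots,a_5,1)\times\bA^1
\]
is again a smooth variety with fixed locus $X\sqcup\pt$. The proof applies with the following changes.
\begin{itemize}
\item The lines of the cone become normalized orbit closures. The normal roots are $H+t$ and $-kt$ along $X$, and $-a_it$ at $\pt$. So $\eta$ on $\sH^\ev$ and $(\ ,\ )_0$ are divided by $\prod a_i$. The constant terms in \eqref{eq:twist} become $(-k)^{g-1}$ and $(-\prod a_i)^{g-1}$.
\item The genus-zero inputs \eqref{eq:mirror} and \eqref{eq:yukawa} are taken from the mirror theorem for toric stacks and convex hypersurfaces in them \cite{CCIT1,CCIT2}. The hypergeometric factor is $\prod_{m=1}^{kd}(kp+mz)/\prod_i\prod_{m=1}^{a_id}(a_ip+mz)$. The numbers $120$ and $5^5$ become $k!/\prod a_i!$ and $k^k/\prod a_i^{a_i}$.
\item The four numbers $j/5$ in \eqref{eq:PF} become $(1,2,4,5)/6$, $(1,3,5,7)/8$ or $(1,3,7,9)/10$. Lemma~\ref{lem:r} uses only that their sum is $2$.
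\end{itemize}
Theorem~\ref{thm:quintic} therefore holds for $X$, with $5$ replaced by $\int_XH^3=k/\prod a_i$.

\appendix

\section{The value of the constant}

Up to sign, $c_g$ is the integral of the top Kazarian--Norbury class \cite{KN}. Its value is known; for example, it follows from \cite[Section~4]{CGYZ}. We give an independent derivation from a difference equation, in the spirit of the free energy computations of \cite{IKT}.

\begin{lemma}\label{lem:cg}
For $g\ge2$, the number \eqref{eq:cg} equals $-B_{2g}/(2g(2g-2))$.
\end{lemma}

\begin{proof}
Let $\cF_g\in\QQ[t_2,t_3,\dots][[t_0,t_1]]$ be the descendant potential of a point, and put $Z=\exp\sum_g\hbar^{2g-2}\cF_g$. We use two standard facts.

First, $Z$ is a KdV tau function in the times $t_k/((2k+1)!!\,\hbar)$ \cite{Ko}. Let $Z_\pm$ be obtained from $Z$ by the shifts $t_k\mapsto t_k\pm\hbar(2k-1)!!\,\lambda^{-2k-1}$. The differential Fay identity \cite[Appendix~B]{TT}, at the points $\lambda$ and $-\lambda$, states that
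\begin{equation}\label{eq:fay}
\frac{Z_+Z_-}{Z^2}\Bigl(1+\frac\hbar{2\lambda}\,\partial_{t_0}\log\frac{Z_-}{Z_+}\Bigr)=1 .
\end{equation}
This is an identity in $\QQ[\lambda^{-1},t_2,t_3,\dots][[t_0,t_1,\hbar]]$, so we may set $\lambda=1$.

Second, let $u$ solve $u=\sum_kt_ku^k/k!$, and put $J_k=\sum_jt_{k+j}u^j/j!$. By \cite{IZ},
\[
\partial_{t_a}\partial_{t_b}\cF_0=\int_0^u\frac{y^{a+b}}{a!\,b!}\,dy,\qquad
\cF_1=-\frac1{24}\log(1-J_1),\qquad
\cF_g=\cF_g(0,J_1,J_2,\dots)\quad(g\ge2).
\]

Now set $t_k=x\delta_{k0}+\delta_{k1}-\nu(2k-1)!!$, and work in $\QQ[[x-1,\nu-1]]$. Put $s=\sqrt{1-2u}$. Since $\sum_k(2k-1)!!\,u^k/k!=s^{-1}$, we find $s=\nu/x$ and $J_k=\delta_{k1}-\nu(2k-1)!!\,s^{-2k-1}$ for $k\ge1$. Hence
\[
\partial_x\partial_\nu\cF_0=\frac\nu x-1,\qquad \cF_1=\frac1{12}\log\nu-\frac18\log x .
\]
For $g\ge2$, the dilaton equation and the dimension of $\Mbar_{g,m}$ give
\[
\cF_g=(\nu s^{-3})^{2-2g}\,s^{-2(3g-3)}\,c_g=c_g\nu^{2-2g}.
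\]

We have $Z_\pm=Z|_{\nu\mapsto\nu\mp\hbar}$. Only $\cF_0$ contributes to the bracket in \eqref{eq:fay}, which equals $\nu/x$. Taking logarithms,
\[
(e^{\hbar\partial_\nu}-2+e^{-\hbar\partial_\nu})\log Z=\log(x/\nu).
\]
Apply the series
\[
\frac{y^2}{e^y-2+e^{-y}}=-\sum_{g\ge0}\frac{(2g-1)B_{2g}}{(2g)!}\,y^{2g}
\]
at $y=\hbar\partial_\nu$, and compare coefficients of $\hbar^{2g}$. This gives $\partial_\nu^2\cF_g=-\frac{2g-1}{2g}B_{2g}\,\nu^{-2g}$. The left side is $(2g-2)(2g-1)c_g\nu^{-2g}$, and the lemma follows.
\end{proof}

\end{document}
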